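\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\poln}{\mathcal{P}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\dA}{\,d\mathsf{A}}
\newcommand{\mz}{Marcinkiewicz-Zygmund}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We determine the best condition numbers of Marcinkiewicz-Zygmund
inequalities with few nodes. For the Hardy space of an arbitrary
rectifiable Jordan curve, the best condition number for polynomials of
large degree $n$ and $n+1$ nodes is comparable to the squared norm of
the Cauchy transform of the curve. Hence Marcinkiewicz-Zygmund families
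of minimal cardinality exist exactly for the Ahlfors regular curves.
For the Bergman space of the disk, the best condition number with
$n+1+m$ nodes is comparable to $\log^2(2+\frac{n}{m+1})$ for all $n$
and $m$.
\end{abstract}

\title[Minimal Marcinkiewicz-Zygmund Families]{Minimal
Marcinkiewicz-Zygmund Families and the Cauchy Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \mz\ inequality replaces the integral norm of a polynomial by a finite
sum of point values. Its quality is measured by the number of nodes and
by the ratio of the two constants. On the real line and on the circle
both can be optimal at once, thanks to the quadrature formulas of Gauss
and Szeg\H{o}. For other measures in the plane such formulas are in
general not available, and one asks how much is lost.

To fix the setting, let $\poln$ be the space of polynomials of degree at
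most $n$, equipped with a Hilbert space norm, and let $k_n$ be its
reproducing kernel. We consider finite sets $\Lambda\subseteq\bC$ and
weights $w_\lambda>0$ such that
\begin{equation}\label{eq:mz}
A\|p\|^2\le\sum_{\lambda\in\Lambda}w_\lambda|p(\lambda)|^2\le B\|p\|^2
\qquad\text{for all }p\in\poln ,
\end{equation}
with $A>0$. This requires $\#\Lambda\ge n+1$. The optimal condition
number with $m$ spare nodes is
\[
\kappa(n,m)=\inf\{B/A:\ \eqref{eq:mz}\text{ holds with }
\#\Lambda\le n+1+m\},
\]
where the nodes and the weights are arbitrary. A sequence of sets
$(\Lambda_n)$ is a \mz\ family if \eqref{eq:mz} holds for all large $n$
with $w_\lambda=k_n(\lambda,\lambda)^{-1}$ and with fixed $A,B$. We call
the family \emph{minimal} if $\#\Lambda_n=n+1$; the normalized
reproducing kernels then form Riesz bases with uniform bounds. If
$\#\Lambda=n+1$, then testing \eqref{eq:mz} on the reproducing kernels
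and on the Lagrange polynomials gives
$A\le w_\lambda k_n(\lambda,\lambda)\le B$. Therefore a minimal family
exists if and only if $\kappa(n,0)$ is bounded.

On the circle, \mz\ families are governed by a density \cite{OS07}, and
the minimal ones by a Muckenhoupt condition \cite{CZ99}. Zhong and Zhu
\cite{ZZ95} constructed minimal families on smooth arcs, and Chui and
Zhong \cite{CZ21} examined an arc with a corner; see \cite{BERW26} for a
recent application. These works use the boundedness of the Cauchy
transform as a tool for proving \eqref{eq:mz}. Gr\"ochenig and
Ortega-Cerd\`a \cite{GOC21} studied the Bergman and Hardy spaces of the
disk and showed that every sampling set of the Bergman space yields a
\mz\ family with $O(n)$ points. In the sequel \cite{GOC22} they treated
the Fock space and named general domains as the goal of the theory. For
every $L^2$-norm, the theorem of Batson, Spielman, and Srivastava
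\cite{BSS12} gives a condition number $O(\epsilon^{-2})$ with
$(1+\epsilon)n$ nodes. For square lattices in the Fock space, the exact
growth near the critical density was found in \cite{BGL10}.

In this paper we show that the Cauchy transform is also the obstruction
to \eqref{eq:mz}, and that this obstruction has the right size. For the
Bergman space we obtain the complete trade-off between the number of
nodes and the condition number.

\begin{tm}\label{tm:bergman}
For the norm of the Bergman space $A^2(\bD)$ and all $n\ge1$, $m\ge0$,
\[
\kappa(n,m)\asymp\log^2\Big(2+\frac{n}{m+1}\Big).
\]
This order is attained with nodes in $\bD$ and the weights
$k_n(\lambda,\lambda)^{-1}$.
\end{tm}

Thus the Bergman space has no minimal family, but $n+1$ nodes suffice
for a condition number of order $\log^2n$. Adding $n^{0.99}$ nodes does
not improve this order. For small $\epsilon\ge 1/n$, the optimum with
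$(1+\epsilon)n$ nodes is of order $\log^2(1/\epsilon)$.

In the Hardy space of the disk the roots of unity give $\kappa(n,0)=1$.
Our main result identifies the curves for which anything similar is
true. Let $\Gamma$ be a rectifiable Jordan curve with arc length $ds$.
We use the norm $\|p\|^2=\int_\Gamma|p|^2ds$ of the Hardy (or Smirnov)
space of the interior of $\Gamma$. Set
\[
\cC_\epsilon g(z)=\int_{\Gamma\cap\{|z-\zeta|>\epsilon\}}
\frac{g(\zeta)}{z-\zeta}\,ds(\zeta),\qquad
\|\cC_\Gamma\|=\sup_{\epsilon>0}
\|\cC_\epsilon\|_{L^2(\Gamma)\to L^2(\Gamma)} .
\]
By the theorem of David \cite{Dav84}, $\|\cC_\Gamma\|$ is finite if and
only if $\Gamma$ is \emph{Ahlfors regular}, that is,
$s(\Gamma\cap B(z,r))\le Cr$ for all disks $B(z,r)$.

\begin{tm}\label{tm:hardy}
There are absolute constants $c,C>0$ such that every rectifiable Jordan
curve $\Gamma$ satisfies
\[
c\,\|\cC_\Gamma\|^2\le\liminf_{n\to\infty}\kappa(n,0)
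\le\sup_n\kappa(n,0)\le C\,\|\cC_\Gamma\|^2 .
\]
In particular, a minimal \mz\ family exists if and only if $\Gamma$ is
Ahlfors regular.
\end{tm}

No smoothness is assumed. The positive part covers all Lipschitz and
chord-arc curves, as well as piecewise smooth curves with cusps. The
negative part applies, for instance, to every curve that contains the
graph of $x^{3/2}\sin(1/x)$ near $0$, wherever in $\bC$ the nodes are
placed. As in \cite[Sec.~3]{GOC21}, we admit nodes slightly outside the
domain. The ones we construct lie where the exterior Green function
equals $t/(n+1)$ for an absolute constant $t$. We do not prove that they
can be moved onto $\Gamma$.

The two theorems are derived from the same two tools. The first bounds
$\kappa(n,m)$ from below by a singular value of a Cauchy matrix that is
independent of the nodes. An inequality \eqref{eq:mz} controls this
matrix in a weighted norm, with a weight that we do not know. Since the
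Cauchy kernel is antisymmetric, it also controls the matrix with the
reciprocal weight, and complex interpolation removes the weight. The
second tool produces polynomials with regularly spaced zeros and
prescribed modulus on a Green curve. Discretizing the equilibrium
measure is a standard method, see e.g.\ \cite{And17}, but on a rough
curve the errors can accumulate over many scales. We cancel them by a
fixed point argument.

Section~2 contains these tools. Section~3 is devoted to the Bergman
space and Section~4 to the Hardy space; in each case we recall some
background and then prove the lower and the upper bound.

We write $f\lesssim g$ if $f\le Cg$ with an \emph{absolute} constant
$C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants in
$O(1)$ are absolute as well. Area measure is denoted by $d\mathsf{A}$,
and $s_1(T)\ge s_2(T)\ge\dots$ are the singular values of an operator
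$T$.

\section{Cauchy matrices and generating polynomials}

\subsection{A lower bound for arbitrary nodes}

Let $D_i=B(a_i,r_i)$ be finitely many disjoint disks. Their \emph{Cauchy
matrix} $\bfC$ has the entries
\[
\bfC_{ij}=\frac{\sqrt{r_ir_j}}{a_i-a_j}\quad(i\ne j),\qquad\bfC_{ii}=0 .
\]
Let $\nu$ be the measure on $\bigcup_iD_i$ that is uniform on $D_i$ with
$\nu(D_i)=r_i$. For each $i$ let $Q_i\in\poln$ have no zeros on
$\overline{D_i}$, and let $Q$ be the function equal to $Q_i$ on $D_i$.
For a vector $c=(c_i)$ with Euclidean norm $|c|$ we set
\[
H_c(z)=\sum_i|c_i|\,\frac{\sqrt{r_i}\,|Q_i(z)|}{r_i+|z-a_i|},
\qquad z\in\bC .
\]
We call a positive measure $\tau$ on $\bC$ \emph{dominated} if
$\int|p|^2d\tau\le\|p\|^2$ for all $p\in\poln$.

\begin{prop}\label{prop:lower}
Assume that, for some constant $K$,

(i) $\int|p/Q|^2\,d\nu\le K\|p\|^2$ for all $p\in\poln$, and

(ii) $\int H_c^2\,d\tau\le K|c|^2$ for all $c$ and all dominated
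measures $\tau$.

\noindent Then for all $m\ge0$ and $M\ge1$
\[
s_M(\bfC)^2\le144\,K^2\binom{n+1+m}{m}^{1/M}\kappa(n,m).
\]
\end{prop}

\begin{proof}
Assume \eqref{eq:mz} with $\#\Lambda\le n+1+m$, and write
$\beta=\binom{n+1+m}{m}$.

\textbf{Step 1.} Selection of $n+1$ nodes. Let $F$ be the matrix of the
map $p\mapsto(\sqrt{w_\lambda}\,p(\lambda))_{\lambda\in\Lambda}$ in an
orthonormal basis of $\poln$. Choose $S\subseteq\Lambda$ with $\#S=n+1$
so that the submatrix $F_S$ with rows in $S$ has a determinant of
maximal modulus. Put $W=F_{\Lambda\setminus S}F_S^{-1}$, with $W=0$ if
$S=\Lambda$. By the Cauchy-Binet formula,
\begin{equation}\label{eq:det}
\prod_k\big(1+s_k(W)^2\big)=\frac{\det F^*F}{|\det F_S|^2}\le\beta .
\end{equation}
In terms of $y=(\sqrt{w_\lambda}\,p(\lambda))_{\lambda\in S}$, the lower
inequality in \eqref{eq:mz} reads
\begin{equation}\label{eq:yW}
A\|p\|^2\le|y|^2+|Wy|^2 .
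\end{equation}

\textbf{Step 2.} A weighted Cauchy transform. Let
$G(z)=\prod_{\lambda\in S}(z-\lambda)$ and $\varphi=G/Q$. Let $E$ be
$\bigcup_iD_i$ with a small neighborhood of $S$ removed, so that
$|\varphi|$ is bounded above and below on $E$. Set
$e_i=r_i^{-1/2}\chi_{D_i\cap E}$. Fix a measurable function $u$ on $E$
with $|u|=1$. For a vector $c$ put $h=u\sum_ic_ie_i$ and
\[
f(z)=\sum_iQ_i(z)\int_{D_i}\frac{h(a)}{z-a}\,d\nu(a),\qquad
X_uc(z)=\varphi(z)\int_E\frac{h(a)\,d\nu(a)}{\varphi(a)(z-a)} .
\]
The mean of $|z-a|^{-1}$ over $a\in D_i$ is at most $6/(r_i+|z-a_i|)$.
Hence $|f|\le6H_c$ on $\bC$. The function
\[
p(z)=\sum_i\int_{D_i\cap E}
\frac{Q_i(z)G(a)-G(z)Q_i(a)}{(z-a)\,G(a)}\,h(a)\,d\nu(a)
\]
is a polynomial in $\poln$. It agrees with $f$ on $S$, and
$X_uc=(f-p)/Q$ on $E$.

The measures $K^{-1}|Q|^{-2}\nu$ and
$B^{-1}\sum_\lambda w_\lambda\delta_\lambda$ are dominated. By (ii), the
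first one gives $\int|f/Q|^2d\nu\le36K^2|c|^2$. The second one shows
that the vector $y$ belonging to $p$ has the form $y=6\sqrt{KB}\,Vc$
with a linear contraction $V$. Together with (i) and \eqref{eq:yW} this
yields
\[
\|X_uc\|^2_{L^2(E,\nu)}\le144\,K^2\frac BA\,\big(|c|^2+|WVc|^2\big).
\]
By the min-max principle and \eqref{eq:det},
\begin{equation}\label{eq:prod}
\prod_{k=1}^Ms_k(X_u)^2\le\Big(144\,K^2\frac BA\Big)^M\beta .
\end{equation}

\textbf{Step 3.} Removal of the weight. The matrix $T(\zeta)$ with
entries
\[
T_{ij}(\zeta)=\iint\Big|\frac{\varphi(z)}{\varphi(a)}\Big|^{\zeta}\,
\frac{e_i(z)e_j(a)}{z-a}\,d\nu(z)\,d\nu(a)
\]
is holomorphic and bounded in the strip $|\operatorname{Re}\zeta|\le1$.
The norm of its $M$-th exterior power is $\prod_{k\le M}s_k(T(\zeta))$.
If $\operatorname{Re}\zeta=1$, then $u=\varphi|\varphi|^{-\zeta}$ is
unimodular and $(T(\zeta)c)_i=\int e_i\,\bar u\,X_uc\,d\nu$. So
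$T(\zeta)$ is $X_u$ followed by a contraction, and it satisfies
\eqref{eq:prod}. Since $T(-\zeta)=-T(\zeta)^t$, the same bound holds for
$\operatorname{Re}\zeta=-1$. By the three lines theorem it holds for
$T(0)$.

Finally we shrink the neighborhood of $S$. By the mean value property
and the antisymmetry of the kernel, $T(0)$ tends to $\bfC$. As
$s_M(\bfC)^M\le\prod_{k\le M}s_k(\bfC)$, the claim follows.
\end{proof}

\subsection{Polynomials of prescribed modulus}

Let $\Gamma$ be a Jordan curve with exterior $\Omega$, and let $\psi$ be
a conformal map of $\{|w|>1\}$ onto $\Omega$ that fixes $\infty$. Given
$N\ge1$, we use the coordinates
\[
\Psi(\zeta)=\psi(e^{\zeta/N}),\qquad\zeta=x+iy,\quad x>0,\quad
y\in\bR/2\pi N\bZ ,
\]
and identify measures on this half-cylinder with their images in
$\Omega$. Write $V^\mu(z)=\int\log|z-a|\,d\mu(a)$. The Green curve
$\Gamma_x=\Psi(x+i\bR)$ has the equilibrium measure
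$\omega_x=dy/(2\pi N)$, and
\begin{equation}\label{eq:equil}
V^{\omega_x}=\log\operatorname{cap}(\Gamma)+\max(x,x')/N
\qquad\text{on }\Gamma_{x'} .
\end{equation}

For a compactly supported measure $\mu$, let $\Bal\mu$ be its balayage
onto $\Gamma_t$. This means that a point mass off $\Gamma_t$ is replaced
by its harmonic measure in the interior or the exterior of $\Gamma_t$.
Balayage is linear and preserves positivity and total mass. It satisfies
\begin{equation}\label{eq:bal}
V^{\Bal\mu}=V^\mu-\int g_t\,d\mu\qquad\text{on }\Gamma_t ,
\end{equation}
where $g_t=(x-t)/N$ outside $\Gamma_t$ and $g_t=0$ inside; see
\cite[Sec.~II.4]{ST97}. By \eqref{eq:equil} and \eqref{eq:bal}, the
potential of $\Bal\omega_x$ is constant on $\Gamma_t$. Therefore
\begin{equation}\label{eq:balomega}
\Bal\omega_x=\omega_t\qquad\text{for all }x>0 .
\end{equation}

\begin{lemma}\label{lem:atoms}
There is an absolute constant $t\ge10$ with the following property. Let
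$\Gamma$ and $N$ be arbitrary, and let $\sigma=a_0(y)\,dy/2\pi$ be a
measure of mass $N$ on $\Gamma_t$ with $|a_0-1|\le1/6$. Then there are
real numbers $(y_j)_{j\in\bZ}$ with $y_{j+N}=y_j+2\pi N$ and
$3\pi/2\le y_{j+1}-y_j\le3\pi$, such that the points $z_j=\Psi(t+iy_j)$
satisfy
\[
\prod_{j=1}^N|z-z_j|\asymp e^{V^\sigma(z)}\min_j|y-y_j|
\qquad\text{for all }z=\Psi(t+iy).
\]
\end{lemma}

\begin{proof}
Fix a smooth radial probability density $\eta_1$ supported in the unit
disk. Let $\eta(\zeta)=R^{-2}\eta_1(\zeta/R)$ and $t=2R$, where $R\ge5$
will be chosen below. Let $\mathcal A$ be the set of real functions
$a\in L^2(\bR/2\pi N\bZ)$ with mean $1$ and $|a-1|\le1/3$. This set is
convex, and it is compact and metrizable in the weak topology.

\textbf{Step 1.} The error of a discretization. For $a\in\mathcal A$
define $y_j$ by $\int_0^{y_j}a\,dy=2\pi j$. These numbers have the
required spacing. Consider the periodic signed measure
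\[
\mu_a=\sum_{j\in\bZ}\delta_{t+iy_j}-a(y)\frac{dy}{2\pi}
\]
on the line $x=t$, and its convolution $D_a=\mu_a*\eta$ in the variable
$\zeta$. We regard both as measures on the half-cylinder. The density
$D_a$ is supported in $|x-t|\le R$, and for every $x$ its integral over
a period in $y$ vanishes. As $\mu_a$ has a primitive bounded by $1$,
integration by parts gives $|D_a|\lesssim R^{-2}$.

By \eqref{eq:balomega}, the balayage of $dx\,dy$ restricted to
$|x-t|\le R$ is $2R\,dy$. Since balayage preserves positivity, it
follows that
\[
\Bal D_a=b_a(y)\frac{dy}{2\pi}\qquad\text{with}\quad
|b_a|\le4\pi R\sup|D_a|\lesssim\frac1R ,
\]
and $b_a$ has mean zero. We fix $R$ so that $|b_a|\le1/6$.

\textbf{Step 2.} A fixed point. The map $a\mapsto a_0-b_a$ now sends
$\mathcal A$ into itself. If a sequence in $\mathcal A$ converges
weakly, then its primitives converge uniformly. Hence the $y_j$
converge, the $D_a$ converge uniformly, and so do the $b_a$. By the
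Schauder-Tychonoff theorem there is $a\in\mathcal A$ with $a=a_0-b_a$.
For this $a$,
\[
\sum_{j=1}^N\delta_{z_j}=\sigma+\mu_a-\Bal D_a .
\]
Since $g_t$ depends only on $x$ in $\Omega$, we have $\int g_t\,dD_a=0$.
Thus \eqref{eq:bal} gives
\[
\sum_{j=1}^N\log|z-z_j|=V^\sigma(z)+V^{\mu_a-D_a}(z),
\qquad z\in\Gamma_t .
\]

\textbf{Step 3.} The last term is local. The function
$k=\log|\cdot|-\eta*\log|\cdot|$ vanishes for $|\zeta|\ge R$ and
satisfies $\Delta k=2\pi(\delta_0-\eta)$. So $(k*\mu_a)\circ\Psi^{-1}$
has compact support in $\Omega$. By conformal invariance, its extension
by zero has the Laplacian $2\pi(\mu_a-D_a)$. The potential
$V^{\mu_a-D_a}$ has the same Laplacian and vanishes at infinity.
Therefore the two functions coincide, and at $z=\Psi(t+iy)$
\[
V^{\mu_a-D_a}(z)=\sum_{j\in\bZ}k\big(i(y-y_j)\big)+O(1)
=\log\min_j|y-y_j|+O(1).\qedhere
\]
\end{proof}

\section{Bergman space}

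\subsection{Basic facts}

In this section $\|p\|^2=\frac1\pi\int_{\bD}|p|^2\dA$. The monomials are
orthogonal with $\|z^k\|^2=1/(k+1)$. We abbreviate
\[
\delta(z)=\max\Big(1-|z|,\frac1n\Big),\qquad
L=\log\Big(2+\frac n{m+1}\Big).
\]
From $k_n(z,z)=\sum_{k\le n}(k+1)|z|^{2k}$ we get
$k_n(z,z)\asymp\delta(z)^{-2}$ on $\overline{\bD}$; compare
\cite[Sec.~2.2]{GOC21}. If $|\rho-1|\le1/(2n)$, then
$\|p(\rho\,\cdot)\|\asymp\|p\|$ on $\poln$. In particular, nodes in
$\overline{\bD}$ can be moved into $\bD$ by a dilation at the cost of an
absolute factor. Suppose that $\Lambda\subseteq\overline{\bD}$ and that
the disks $B(\lambda,c\,\delta(\lambda))$ are disjoint for some absolute
$c\in(0,1/2]$. Then subharmonicity gives
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda}\delta(\lambda)^2|p(\lambda)|^2\lesssim\|p\|^2,
\qquad p\in\poln .
\end{equation}

\subsection{The lower bound}

\begin{tm}\label{tm:berglow}
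In $A^2(\bD)$ we have $\kappa(n,m)\gtrsim L^2$.
\end{tm}

\begin{proof}
Since $\kappa(n,m)\ge1$, we may assume that $L$ is large. For every $j$
with $2\le2^j\le n/2$ we take a layer of $2^j$ disks. They are indexed
by $i=(j,\xi)$ with $\xi^{2^j}=1$, and we set
\[
a_i=(1-2^{-j})\xi,\qquad r_i=2^{-j-3},\qquad
Q_i(z)=r_i^{-1/2}\,2^{-j}\,\frac{1-(\bar\xi z)^{2^j}}{1-\bar\xi z}.
\]
The disks are disjoint and contained in $\bD$. On $\overline{D_i}$ we
have $\sqrt{r_i}\,|Q_i|\ge\frac89(1-e^{-7/8})>\frac12$. So hypothesis
(i) of Proposition~\ref{prop:lower} holds with the constant $4$.

\textbf{Step 1.} Hypothesis (ii). Let $\tau$ be dominated and let
$n'=\lfloor n/2\rfloor$. For $1\le d\le n'$ and $\xi\in\bT$, the
polynomial $d^{-1}\sum_{k=d}^{2d}(\bar\xi z)^k$ has norm at most $1/d$.
Its real part is $\gtrsim\max(1,|z|)^d$ on the sector
\[
\Sigma_{d,\xi}=\Big\{z\in\bC:\ |z|\ge1-\frac1{2d},\
|\arg(\bar\xi z)|\le\frac1{2d}\Big\}.
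\]
Consequently
\begin{equation}\label{eq:sector}
\int_{\Sigma_{d,\xi}}\max(1,|z|)^{2d}\,d\tau\lesssim d^{-2}.
\end{equation}
Let $\Pi$ be the nearest point projection of $\bC$ onto
$\{|z|\le1-1/n\}$, and let $\tau^*$ be the image of
$\max(1,|z|)^{2n'}\tau$ under $\Pi$. We claim that
\begin{equation}\label{eq:box}
\tau^*\big(\{|z|\ge1-h,\ |\arg(\bar\xi z)|\le h\}\big)\lesssim h^2
\qquad(h>0,\ \xi\in\bT).
\end{equation}
For $h<1/n$ the left side vanishes, so let $h\ge1/n$. The mass coming
from $|z|\ge1$ lies in $O(hn)$ sectors with $d=n'$, and so it is
$\lesssim h/n\le h^2$. For the mass coming from $\bD$ we use
\eqref{eq:sector} with $d=\lfloor1/(2h)\rfloor$ if $h\le1/2$, and
$\tau(\bC)\le1$ otherwise. This proves \eqref{eq:box}.

For all $z\in\bC$ we have
\[
\sqrt{r_i}\,|Q_i(z)|\lesssim\max(1,|z|)^{n'}\frac{r_i}{r_i+|z-a_i|},
\qquad|1-\bar a_i\Pi z|\le16r_i+|z-a_i| .
\]
Hence $H_c(z)\lesssim\max(1,|z|)^{n'}P(\Pi z)$, where
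$P(z)=\sum_i|c_i|r_i|1-\bar a_iz|^{-2}$. The function $P^2$ is
subharmonic in $\bD$. Averaging it over the disks $B(z,(1-|z|)/2)$ and
using \eqref{eq:box}, we find
\[
\int H_c^2\,d\tau\lesssim\int P^2\,d\tau^*\lesssim\int_{\bD}P^2\dA .
\]
The integral operator with kernel $|1-\bar az|^{-2}$ is bounded on
$L^2(\bD)$ \cite[Thm.~1.9]{HKZ00}. It maps
$\sum_i|c_i|r_i^{-1}\chi_{D_i}$ to a function comparable to $P$. So the
last integral is $\lesssim|c|^2$, and (ii) holds with an absolute
constant.

\textbf{Step 2.} The singular values of $\bfC$. Let $M=2^{j_0}$ be the
least power of $2$ with $M\ge2+\log\binom{n+1+m}{m}$. Then
$M\lesssim\sqrt{n(m+1)}$. As $L$ is large, the layers
$j_0\le j<j_0+2J$ are present for some integer $J\gtrsim L$.

For $0\le k<M$, let $x^{(k)}$ have the entries $\sqrt{r_i}\,\xi^{-k}$ on
the first $J$ of these layers, and let $y^{(k)}$ have the entries
$\sqrt{r_i}\,\xi^{k+1}$ on the last $J$. All other entries are zero.
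Each of the two families is orthogonal, with squared norms $J/8$.
Expanding the Cauchy kernel in a geometric series gives
\[
(y^{(l)})^t\,\bfC\,x^{(k)}=\frac1{64}\sum_{j,j'}\sum_q
\frac{(1-2^{-j})^q}{(1-2^{-j'})^{q+1}} .
\]
Here $j$ runs over the first $J$ layers, $j'$ over the last $J$, and
$q\ge0$ is subject to $q\equiv k\pmod{2^j}$ and
$q\equiv l\pmod{2^{j'}}$. For $k\ne l$ the sum is empty. For $k=l$ each
term with $q=k$ is at least $1/4$. It follows that
$s_M(\bfC)\ge J/32$. Since $\binom{n+1+m}{m}^{1/M}\le e$,
Proposition~\ref{prop:lower} gives $\kappa(n,m)\gtrsim J^2\gtrsim L^2$.
\end{proof}

\subsection{Construction of optimal nodes}

The inner nodes will be the zeros of a lacunary product. Such products
are familiar from the study of zero sets in Bergman spaces, see
\cite{Hor74,DS04}. Lemma~\ref{lem:atoms} supplies the remaining nodes.

\begin{tm}\label{tm:bergup}
There is a set $\Lambda\subseteq\overline{\bD}$ with
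$\#\Lambda\le n+1+m$ such that
\[
L^{-2}\|p\|^2\lesssim\sum_{\lambda\in\Lambda}
\delta(\lambda)^2|p(\lambda)|^2\lesssim\|p\|^2
\qquad\text{for all }p\in\poln .
\]
\end{tm}

\begin{proof}
We may assume that $n\ge200$.

\textbf{Step 1.} The generating polynomial. Choose $J$ with
$(n+1)/200<2^J\le(n+1)/100$. Let $\alpha=2^{-1/2}$ and
\[
b(z)=\prod_{j=1}^J\frac{z^{2^j}-\alpha}{1-\alpha z^{2^j}} .
\]
The $j$-th layer of zeros of this Blaschke product lies on the circle of
radius $\rho_j=\alpha^{2^{-j}}$. We also need the intermediate radii
$r_i=\rho_i^{3/4}$ for $1\le i\le J$. If $|z|=\rho_i$ or $|z|=r_i$, then
the $j$-th factor has modulus $1+O(2^{j-i})$ for $j<i$ and
$\alpha(1+O(2^{i-j}))$ for $j>i$. All factors are bounded below there,
except for the $i$-th one on $|z|=\rho_i$. Therefore
$|b|\asymp2^{(i-J)/2}$ on $|z|=r_i$, and $|b'|\asymp2^j2^{(j-J)/2}$ on
the $j$-th layer.

Let $N=n+1-\deg b$, so that $N\ge0.98(n+1)$. On $\bT$ we have
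$|b'|\le\frac{1+\alpha}{1-\alpha}2^{J+1}\le0.12(n+1)$. We can thus apply
Lemma~\ref{lem:atoms} to the circle $\Gamma$ of radius $e^{-t/N}$, for
which $\Gamma_t=\bT$, and to the measure
\[
\sigma=\big(n+1-|b'(e^{i\theta})|\big)\frac{d\theta}{2\pi}.
\]
We call the resulting points $z_1,\dots,z_N\in\bT$ the layer $J+1$. Let
$\Lambda_0$ be the union of all layers, which has $n+1$ points, and let
$G(z)=\prod_{\lambda\in\Lambda_0}(z-\lambda)$.

The measure $|b'|\,d\theta/2\pi$ is the balayage of the zeros of $b$. So
$V^\sigma(z)=-\sum_{b(\lambda)=0}\log|z-\lambda|$ on $\bT$, and the
lemma gives
\[
|G(z)|\asymp n\min_j|z-z_j|,\qquad z\in\bT .
\]
The quotient $G/b$ is a polynomial without zeros in $\bD$. Hence
$\log|G/b|$ is the Poisson integral of $\log|G|$. The absolute value of
$\log|G|$ has bounded means on all arcs of length $1/n$. Thus
$|G|\asymp|b|$ for $|z|\le1-1/n$, and we conclude that
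\begin{equation}\label{eq:G}
|G(z)|\asymp2^{(i-J)/2}\quad(|z|=r_i),\qquad
|G'(\lambda)|\asymp2^j2^{(j-J)/2}
\end{equation}
for $1\le i\le J$ and for $\lambda$ in the layer $j$, $1\le j\le J+1$.
For such $\lambda$ we have $\delta(\lambda)\asymp2^{-j}$. The set
$\Lambda_0$ satisfies \eqref{eq:bessel}.

\textbf{Step 2.} Sampling on $\Lambda_0$. Let $p\in\poln$ and
$S_0=\sum_{\Lambda_0}\delta(\lambda)^2|p(\lambda)|^2$. By partial
fractions and \eqref{eq:G},
\[
R:=2^{-J/2}\frac pG=\sum_{j=1}^{J+1}R_j,\qquad
R_j(z)=\sum_{\lambda\text{ in layer }j}
\frac{2^{-j/2}x_\lambda}{z-\lambda},
\]
where $|x_\lambda|\asymp\delta(\lambda)|p(\lambda)|$. Write
$\|\cdot\|_i$ for the quadratic mean over $|z|=r_i$. Since
$\sum_{i\le J}2^{-i}r_i^{2k}\asymp1/(k+1)$ for $k\le n$, we have
\begin{equation}\label{eq:layers}
\|p\|^2\asymp\sum_{i=1}^J2^{-i}\|p\|_i^2\asymp\sum_{i=1}^J\|R\|_i^2 .
\end{equation}

Let $F$ be the Cauchy integral of a function $g$ in $L^2$ of the circle
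$|z|=r_i$. The quadratic means of $F$ on all other centered circles are
$\lesssim\|g\|_i$. The points of the layer $j$ lie on one circle, at
distance $\gtrsim2^{-j}$ from each other and from $|z|=r_i$. By
subharmonicity, the sum of $2^{-j}|F(\lambda)|^2$ over this layer is
$\lesssim\|g\|_i^2$. By duality $\|R_j\|_i^2\lesssim\sum|x_\lambda|^2$,
again summed over the layer. The Cauchy-Schwarz inequality now gives
\begin{equation}\label{eq:tail}
\Big\|\sum_{j>h}R_j\Big\|_i^2\lesssim(J+1-h)\,S_0
\qquad(0\le h\le J,\ 1\le i\le J).
\end{equation}
With $h=0$ we obtain $\|p\|^2\lesssim J^2S_0$. This proves the theorem
whenever $J\lesssim L$, in particular for $m=0$.

\textbf{Step 3.} Use of the spare nodes. Let $U_i=\{|z|<1-2^{-i}\}$ and
$I_i=\int_{U_i}|p|^2\dA$. For $1\le H\le J$ let $\Lambda_1$ be a maximal
subset of $U_H$ that is $\epsilon$-separated in the pseudohyperbolic
metric. Put $S_1=\sum_{\Lambda_1}\delta(\lambda)^2|p(\lambda)|^2$. Every
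$z\in U_H$ is within distance $\epsilon$ of some $\lambda\in\Lambda_1$.
For small $\epsilon$, Cauchy's estimate then gives
\[
|p(z)|^2\le2|p(\lambda)|^2+\frac{C\epsilon^2}{\delta(z)^2}
\int_{B(z,\delta(z)/2)}|p|^2\dA .
\]
We integrate over $U_i$ and fix a small absolute value of $\epsilon$.
This yields $I_i\le CS_1+\frac12I_{i+1}$ for $i\le H$, and by iteration
\begin{equation}\label{eq:inner}
I_i\lesssim S_1+2^{i-H}\|p\|^2,\qquad i\le H .
\end{equation}
The set $\Lambda_1$ satisfies \eqref{eq:bessel}, and
$\#\Lambda_1\le C_12^H$ with an absolute constant $C_1$.

Let $1\le h\le H-3$ and $q=J+1-h$. The means of $p$ increase with the
radius, so $\sum_{i\le h}\|R\|_i^2\lesssim I_{h+3}$. The function
$\widetilde R=\sum_{j\le h}R_j$ is holomorphic for $|z|>\rho_h$,
including $\infty$. For $i>h$ we therefore get from \eqref{eq:tail}
\[
\|R\|_i^2\lesssim\|\widetilde R\|_i^2+qS_0
\le\|\widetilde R\|_h^2+qS_0\lesssim\|R\|_h^2+qS_0 .
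\]
By \eqref{eq:layers} and \eqref{eq:inner},
\begin{equation}\label{eq:absorb}
\|p\|^2\lesssim q^2S_0+qI_{h+3}
\lesssim q^2(S_0+S_1)+q\,2^{h-H}\|p\|^2 .
\end{equation}

Given $m\ge1$, let $H$ be the largest integer with $H\le J$ and
$C_12^H\le m$. Then $J-H\lesssim L$. Put $h=2H-J-C_2$ with an absolute
integer $C_2\ge3$. If $h<1$, then $J\lesssim L$ and Step~2 applies.
Otherwise $q=2(J-H)+C_2+1\lesssim L$ and $H-h=J-H+C_2$. For large $C_2$
the last term in \eqref{eq:absorb} is absorbed by the left side, and
$\Lambda=\Lambda_0\cup\Lambda_1$ has the required properties.
\end{proof}

Theorems~\ref{tm:berglow} and~\ref{tm:bergup}, together with the facts
in Section~3.1, prove Theorem~\ref{tm:bergman}.

\section{Hardy space}

\subsection{Basic facts}

Let $\Gamma$ be a rectifiable Jordan curve, let
$\|F\|^2=\int_\Gamma|F|^2ds$, and keep the notation of Section~2.2. The
map $\psi$ extends to an absolutely continuous homeomorphism from $\bT$
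onto $\Gamma$. Its derivative belongs to $H^1$ of $\{|w|>1\}$ and has
nonzero nontangential limits almost everywhere, and
$ds=|\psi'|\,d\theta$; see \cite[Ch.~3]{Dur70}.

Let $\mathcal E_n$ be the space of functions that are holomorphic in
$\Omega$, continuous up to $\Gamma$, and grow at most like $|z|^n$ at
infinity. It contains $\poln$. For $F\in\mathcal E_n$ the function
$w^{-2n}F(\psi(w))^2\psi'(w)$ belongs to $H^1$. The monotonicity of its
integral means gives
\begin{equation}\label{eq:means}
\int_{\Gamma_x}|F|^2ds\le e^{(2n+1)x/N}\|F\|^2 .
\end{equation}

We apply Lemma~\ref{lem:atoms} with $a_0=1$. Then $V^\sigma$ is constant
on $\Gamma_t$, and we set
\[
G(z)=e^{-t}\operatorname{cap}(\Gamma)^{-N}\prod_{j=1}^N(z-z_j),\qquad
d_j=|\Psi'(t+iy_j)| .
\]
By \eqref{eq:equil}, the lemma says that
$|G(\Psi(t+iy))|\asymp\min_j|y-y_j|$. We use the maximum principle for
$G$ inside $\Gamma_t$ and for $w^{-N}G(\psi(w))$ outside, and obtain
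\begin{equation}\label{eq:sine}
|G|\lesssim1\quad\text{on and inside }\Gamma_{t+1},\qquad
d_j|G'(z_j)|\asymp1 .
\end{equation}
Let $\ell_j(z)=G(z)/(G'(z_j)(z-z_j))$ be the Lagrange polynomials. They
have degree $N-1$.

\begin{lemma}\label{lem:local}
The disks $B_j=B(z_j,d_j/4)$, $1\le j\le N$, are disjoint and contained
in $\Omega$. Moreover:

(i) If $F\in\mathcal E_n$ and $n\le3N$, then
$\sum_jd_j\sup_{B_j}|F|^2\lesssim\|F\|^2$.

(ii) On $\Gamma$ we have $|\ell_j(z)|\lesssim d_j/(d_j+|z-z_j|)$. There
is an absolute $c_0\in(0,1/4)$ such that $|\ell_j(z)|\ge1/2$ for
$|z-z_j|\le c_0d_j$.
\end{lemma}

\begin{proof}
Put $\zeta_j=t+iy_j$. The map $\Psi$ is univalent on $B(\zeta_j,3)$, and
the disks $B(\zeta_j,2)$ are disjoint on the half-cylinder. By Koebe's
theorems, $B_j\subseteq\Psi(B(\zeta_j,1))$ and $|\Psi'|\asymp d_j$ on
$B(\zeta_j,2)$. This gives the first assertion. By the subharmonicity of
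$|F\circ\Psi|^2|\Psi'|$,
\[
\sum_jd_j\sup_{B_j}|F|^2
\lesssim\sum_j\int_{B(\zeta_j,2)}|F\circ\Psi|^2|\Psi'|\,dx\,dy
\le\int_{t-2}^{t+2}\int_{\Gamma_x}|F|^2ds\,dx ,
\]
and (i) follows from \eqref{eq:means}.

By \eqref{eq:sine}, $|\ell_j(z)|\lesssim d_j/|z-z_j|$ on and inside
$\Gamma_{t+1}$. This gives the bound on $\Gamma$. It also gives
$|\ell_j|\lesssim1$ on $\partial B_j$, and hence on $B_j$. Since
$\ell_j(z_j)=1$, the Schwarz lemma completes the proof.
\end{proof}

\subsection{From \mz\ inequalities to the Cauchy transform}

\begin{tm}\label{tm:hardylow}
For every rectifiable Jordan curve,
$\|\cC_\Gamma\|^2\lesssim\liminf_n\kappa(n,0)$.
\end{tm}

\begin{proof}
We may assume that $\kappa_*=\liminf_n\kappa(n,0)$ is finite.

\textbf{Step 1.} Choice of the disks. For almost every $z\in\Gamma$ we
have $s(\Gamma\cap B(z,r))/r\to2$ as $r\to0$. By the theorems of Egorov
and Lusin there are compact sets $E\subseteq\bT$, with
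$s(\Gamma\setminus\psi(E))$ as small as we please, that have the
following properties.
\begin{itemize}
\item[(a)] $\psi'$ is continuous and nonzero on $E$.
\item[(b)] $\psi'(w)\to\psi'(\xi)$ uniformly for $\xi\in E$, as
$w\to\xi$ within an angle $\pi/3$ of the outer normal.
\item[(c)] For some $\delta>0$ we have
$s(\Gamma\cap B(\psi(\xi),r))\le3r$ for all $\xi\in E$ and $r\le\delta$.
\end{itemize}
Fix such a set. In what follows $n$ is large, depending on $\Gamma$ and
$E$, but the implied constants remain absolute.

Use the construction of Section~4.1 with $N=\lfloor n/2\rfloor$. Let
$I_j=\{e^{iy/N}:y_j\le y<y_{j+1}\}$, and keep only those indices
$1\le j\le N$ for which $I_j$ meets $E$. If $\xi\in I_j\cap E$, then the
segment from $\xi$ to $e^{(t+iy_j)/N}$ lies in the angle of (b), because
$t>3\pi$. Hence, uniformly in $j$ and $\xi$,
\begin{equation}\label{eq:good}
Nd_j=(1+o(1))\,|\psi'(\xi)|,\qquad|z_j-\psi(\xi)|\lesssim d_j .
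\end{equation}
We apply Proposition~\ref{prop:lower} with
\[
a_j=z_j,\qquad r_j=c_0d_j,\qquad Q_j=\ell_j^2 .
\]
Hypothesis (i) follows from Lemma~\ref{lem:local}.

\textbf{Step 2.} Hypothesis (ii). Put $T_j(z)=1+|z-z_j|/r_j$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cs}
H_c^2\le\Big(\sum_jT_j^{-4}\Big)
\Big(\sum_j\frac{|c_j|^2}{r_j}\,|Q_j|^2T_j^2\Big).
\end{equation}
The function $\log|\psi'|\circ\psi^{-1}$ is uniformly continuous on
$\psi(E)$. By \eqref{eq:good} there is therefore a $\delta'>0$,
independent of $n$, such that $r_i\le2r_j$ whenever
$|z_i-z_j|\le2\delta'$. Given $z\in\bC$, the nodes in $B(z,\delta')$ are
thus centers of disjoint disks of comparable radii, and they contribute
$O(1)$ to $\sum_jT_j(z)^{-4}$. The other nodes contribute at most
$N(\max_jr_j/\delta')^4$, which tends to $0$. So the first factor in
\eqref{eq:cs} is $\lesssim1$ on all of $\bC$.

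Both $Q_j$ and $(z-z_j)Q_j$ belong to $\poln$. If $\tau$ is dominated,
then Lemma~\ref{lem:local}(ii) gives
\[
\int|Q_j|^2T_j^2\,d\tau\le2\|Q_j\|^2+\frac2{r_j^2}\|(z-z_j)Q_j\|^2
\lesssim\int_\Gamma T_j^{-2}\,ds .
\]
By (c) and \eqref{eq:good}, $s(\Gamma\cap B(z_j,r))\lesssim r$ for
$r_j\le r\le\delta/2$. So the last integral is
$\lesssim r_j+r_j^2s(\Gamma)/\delta^2\lesssim r_j$. This proves (ii)
with an absolute constant. For the Cauchy matrix $\bfC_n$ of our disks,
Proposition~\ref{prop:lower} with $m=0$ and $M=1$ now gives
\[
\|\bfC_n\|^2\lesssim\kappa(n,0).
\]

\textbf{Step 3.} Passage to the limit. The measures
$\nu_n=\sum_jr_j\delta_{z_j}$ have bounded masses and supports. Choose a
subsequence along which $\kappa(n,0)\to\kappa_*$ and $\nu_n$ converges
weakly to a measure $\nu_*$. By \eqref{eq:good} we have
$r_j\gtrsim\int_{I_j\cap E}|\psi'|\,d\theta$, and therefore
$\nu_*\gtrsim s|_{\psi(E)}$.

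We regularize the kernel by Schur multipliers, as in \cite{LT13}. Let
$\vartheta\in C_c^\infty(\bC)$. By Fourier inversion, multiplying the
entries of a matrix by $\vartheta((z_i-z_j)/\epsilon)$ increases its
norm at most by the factor $\|\hat\vartheta\|_1$. Fix a smooth function
$0\le\chi\le1$ that vanishes for $|z|\le1/2$ and equals $1$ for
$|z|\ge1$. Fix also a function $\gamma\ge0$ in
$C_c^\infty(\bC\setminus\{0\})$ that equals $2$ for $1/2\le|z|\le1$. The
choices $\vartheta=1-\chi$ and $\vartheta(z)=z\gamma(z)$ show that the
kernels
\[
\frac1{z-\zeta}\,\chi\Big(\frac{z-\zeta}\epsilon\Big)
\qquad\text{and}\qquad
\frac1\epsilon\,\gamma\Big(\frac{z-\zeta}\epsilon\Big)
\]
define operators of norm $\lesssim\kappa(n,0)^{1/2}$ on $L^2(\nu_n)$.
Both kernels are continuous. Testing on continuous functions, we get the
bound $\lesssim\kappa_*^{1/2}$ on $L^2(\nu_*)$, and hence on
$L^2(\psi(E),ds)$.

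The kernel of $\cC_\epsilon$ differs from the first kernel by at most
the second one. So $\cC_\epsilon$ has norm $\lesssim\kappa_*^{1/2}$ on
$L^2(\psi(E),ds)$. The constant depends neither on $E$ nor on
$\epsilon$. Letting $s(\Gamma\setminus\psi(E))\to0$ for fixed $\epsilon$
finishes the proof.
\end{proof}

\subsection{From the Cauchy transform to \mz\ inequalities}

\begin{tm}\label{tm:hardyup}
Assume that $\|\cC_\Gamma\|<\infty$, and let $z_j$ and $d_j$ be as in
Section~4.1 with $N=n+1$. Then
\[
\|\cC_\Gamma\|^{-2}\|p\|^2\lesssim\sum_{j=1}^{n+1}d_j|p(z_j)|^2
\lesssim\|p\|^2\qquad\text{for all }p\in\poln .
\]
\end{tm}

\begin{proof}
The upper inequality is Lemma~\ref{lem:local}(i). For the lower one we
first show that the Cauchy integral
$F(z)=\int_\Gamma g(\zeta)(z-\zeta)^{-1}ds(\zeta)$ of any
$g\in L^2(\Gamma)$ satisfies
\begin{equation}\label{eq:dual}
\sum_jd_j|F(z_j)|^2\lesssim\|\cC_\Gamma\|^2\|g\|^2 .
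\end{equation}
Let $v=d\zeta/ds$ be the unit tangent. By density we may assume that
$g=hv$ with $h\in C_c^\infty(\bC)$. By Cauchy's theorem,
\[
F(z)=\int_\Gamma\frac{h(\zeta)-h(z)}{z-\zeta}\,d\zeta,
\qquad z\in\Omega .
\]
The integrand is bounded, so $F$ extends continuously to $\Gamma$. Thus
$F\in\mathcal E_0$, and on $\Gamma$ we have
$F=\lim_{\epsilon\to0}(\cC_\epsilon g-h\,\cC_\epsilon v)$. The principal
value $\lim_{\epsilon\to0}\cC_\epsilon v$ equals $-\pi i$ almost
everywhere on a positively oriented rectifiable Jordan curve. By Fatou's
lemma it follows that $\|\cC_\Gamma\|\ge\pi$ and that
$\|F\|\le(\|\cC_\Gamma\|+\pi)\|g\|$. Now Lemma~\ref{lem:local}(i) gives
\eqref{eq:dual}.

For $p\in\poln$ the Lagrange formula reads
\[
p(z)=G(z)\sum_j\frac{c_jd_j}{z-z_j},\qquad
c_j=\frac{p(z_j)}{d_jG'(z_j)} .
\]
By \eqref{eq:sine}, $|G|\lesssim1$ on $\Gamma$ and
$|c_j|\asymp|p(z_j)|$. By duality and \eqref{eq:dual},
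\[
\|p\|\lesssim\sup_{\|g\|\le1}\Big|\sum_jc_jd_jF(z_j)\Big|
\lesssim\|\cC_\Gamma\|\Big(\sum_jd_j|p(z_j)|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

Theorems~\ref{tm:hardylow} and~\ref{tm:hardyup} give the inequalities of
Theorem~\ref{tm:hardy}. Its last assertion follows from David's theorem.

\end{document}
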